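\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title{Quasi-squares via the Riesz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be an inner function and $K^p_\theta$ the corresponding model subspace of $H^p$. Dyakonov proved that, for $2<p<\infty$, each $f\in K^p_\theta$ has a ``quasi-square'' in $K^{p/2}_\theta$: a function of controlled norm whose modulus dominates $|f|^2$. He uses one construction when $\theta(0)=0$ and another, depending on $\theta$, in general. We give a short proof in which the single map $f\mapsto2P_+(|f|^2)$, with $P_+$ the Riesz projection, serves all inner functions at once. It yields the full theorem and removes the dependence on $\theta(0)$ from the norm estimate.
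\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $m$ for arc length on $\T$ divided by $2\pi$. The norm of $L^p:=L^p(\T,m)$ is denoted by $\|\cdot\|_p$.

We begin with an example. If $f$ is a polynomial of degree at most $n$, then $|f(\ze)|^2=\sum_{k=-n}^nc_k\ze^k$ on $\T$, with $c_{-k}=\ov c_k$ and $c_0\ge0$. Discard the negative frequencies and double the rest. The resulting polynomial $g(z)=2\sum_{k=0}^nc_kz^k$ satisfies
$$|g|\ge\re g=|f|^2+c_0\ge|f|^2\qquad\text{on }\T.$$
Thus $g$ dominates $f^2$ in modulus, although its degree is still at most $n$. The point of this note is that the same recipe works, unchanged, in every model subspace.

Let $H^p$ be the Hardy space of $\D$, regarded also as a subspace of $L^p$ by means of boundary values, and let $H^p_0:=\{f\in H^p:f(0)=0\}$. A function $\theta\in H^\infty$ is {\it inner} when $|\theta|=1$ a.e.\ on $\T$, and its {\it model subspaces} are
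\begin{equation}\label{eqn:model}
K^p_\theta:=H^p\cap\theta\,\ov{H^p_0}=\{f\in H^p:\,\theta\ov f\in H^p_0\},\qquad 1\le p\le\infty.
\end{equation}
The example above corresponds to $\theta=z^{n+1}$. Following Dyakonov \cite{D}, we call a map $S$ between function spaces {\it superquadratic} if
$$|S(\la f)|=|\la|^2|Sf|\qquad\text{and}\qquad|Sf|\ge|f|^2$$
for every $f$ in its domain and every $\la\in\C$. We shall obtain these relations both everywhere on $\D$ and a.e.\ on $\T$.

The main result of \cite{D}, Theorem 3.1 there, supplies superquadratic maps that send $K^p_\theta$ into $K^{p/2}_\theta$ for $2<p<\infty$. Its part (A) gives one map $S$ which does this for all $\theta$ with $\theta(0)=0$ and satisfies $\|Sf\|_{p/2}\le B_p\|f\|_p^2$, where $B_p$ is an explicit constant. Its part (B) gives, for each nonconstant inner $\theta$, a map $S_\theta$ with
\begin{equation}\label{eqn:old}
\|S_\theta f\|_{p/2}\le B_p\left(\frac{1+|\theta(0)|}{1-|\theta(0)|}\right)^2\|f\|_p^2.
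\end{equation}
In Dyakonov's proof, $Sf$ is the Herglotz integral of $|f|^2$, and its membership in $K^{p/2}_\theta$ comes from a description of the real parts of model functions. Part (B) is then reduced to (A). One replaces $\theta$ by a Frostman shift vanishing at the origin, transfers $S$ by a multiplier between the two model subspaces, and checks each property again for the new map.

We show that {\it the map $Qf:=2P_+(|f|^2)$ has the properties required in both parts, for every $\theta$, with the constant $B_p$}. No description of real parts, Frostman shift or distinction of cases is needed.

Two ideas are retained from \cite{D}: dominating $|f|^2$ by the real part of a holomorphic function, and factoring $\theta|f|^2$ as $f\cdot\theta\ov f$. What we change is the constant term of the quasi-square. The choice is suggested by the classical fact that model subspaces are invariant under the Toeplitz operators $f\mapsto P_+(\ov\varphi f)$ with $\varphi\in H^\infty$ (see, e.g., \cite{GR}); formally, we take $\varphi=2f$. That fact is not used in the proof.

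Section 2 recalls the standard properties of $P_+$. The theorem is stated and proved in Section 3.

\section{Preliminaries}

For $u\in L^1$, let $\widehat u(n)$ be its Fourier coefficients, $\mathcal Pu$ its Poisson integral and $\mathcal Hu$ its conjugate function. The {\it Riesz projection} of $u$ is
$$(P_+u)(z):=\sum_{n\ge0}\widehat u(n)z^n=\int_\T\frac{u(\ze)}{1-\ov\ze z}\,dm(\ze),\qquad z\in\D.$$
Since $2/(1-\ov\ze z)=1+(\ze+z)/(\ze-z)$, we have the familiar formulas
\begin{align}
2\re P_+u&=\widehat u(0)+\mathcal Pu&&\text{on $\D$, for real $u$},\label{eqn:inside}\\
2P_+u&=\widehat u(0)+u+i\mathcal Hu&&\text{a.e.\ on $\T$, for all $u$}.\label{eqn:boundary}
\end{align}

We use three textbook facts, all of which are also used in \cite{D}; see \cite[Chapters II and III]{G}.
\begin{itemize}
\item A holomorphic function with positive real part on $\D$ is outer. In particular, it lies in the Smirnov class $N^+$.
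\item (Kolmogorov) If $u\in L^1$, then $\mathcal Hu$ belongs to $L^1_w$, the space of measurable $v$ with $\sup_{t>0}t\,m(\{|v|>t\})<\infty$.
\item (M. Riesz) If $1<r<\infty$, then $P_+(L^r)\subset H^r$ and
$$A_r:=\sup\{\|\mathcal Hu\|_r:\ u\text{ real},\ \|u\|_r\le1\}<\infty.$$
\end{itemize}

From \eqref{eqn:boundary} one gets $\|2P_+u\|_r\le(2+A_r)\|u\|_r$ at once. The only purpose of the next lemma is to lower $2+A_r$ to $1+A_r$, so as to match the constant in \cite{D}. The inequality is known (a sharper one is in \cite{HV}), and we include a proof by standard devices; the averaging step goes back to Marcinkiewicz and Zygmund \cite{MZ}.

\begin{lem}\label{lem:riesz}
If $1<r<\infty$ and $u\in L^r$, then $\|2P_+u\|_r\le(1+A_r)\|u\|_r$.
\end{lem}

\begin{proof}
The bound $\|\mathcal Hw\|_r\le A_r\|w\|_r$ holds for complex $w\in L^r$ too. To see this, integrate the inequality $\|\re(\la\mathcal Hw)\|_r^r\le A_r^r\|\re(\la w)\|_r^r$ over $\la\in\T$, noting that $\int_\T|\re(\la c)|^r\,dm(\la)$ is a fixed positive multiple of $|c|^r$ for $c\in\C$.

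Now take $w(\ze):=\ze u(\ze^2)$, whose Fourier series is $\sum_n\widehat u(n)\ze^{2n+1}$. Then $\widehat w(0)=0$ and $(P_+w)(z)=z\,(P_+u)(z^2)$. As $\ze\mapsto\ze^2$ preserves $m$, formula \eqref{eqn:boundary} gives
\[
\|2P_+u\|_r=\|2P_+w\|_r=\|w+i\mathcal Hw\|_r\le(1+A_r)\|u\|_r.\qedhere
\]
\end{proof}

\section{Main result}

As in \cite{D}, the {\it weak Hardy space} is $H^1_w:=N^+\cap L^1_w$, and
$$B_p:=1+A_{p/2},\qquad2<p<\infty.$$
By a theorem of Pichorides \cite{P}, $A_{p/2}=\max\{\tan\frac\pi p,\cot\frac\pi p\}$, but the proof does not depend on this value.

\begin{thm}\label{thm:main}
The formula $Qf:=2P_+(|f|^2)$ defines a superquadratic map $Q:H^2\to H^1_w$, and $Qf$ is outer for every $f\in H^2\setminus\{0\}$. If $2<p<\infty$, then
\begin{equation}\label{eqn:norm}
Q(H^p)\subset H^{p/2},\qquad\|Qf\|_{p/2}\le B_p\|f\|_p^2\quad\text{for }f\in H^p,
\end{equation}
and
\begin{equation}\label{eqn:incl}
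Q(K^p_\theta)\subset K^{p/2}_\theta\quad\text{for every inner function }\theta.
\end{equation}
\end{thm}

This contains both parts of \cite[Theorem 3.1]{D}. Part (A) asks for a map with the listed properties, but requires \eqref{eqn:incl} only when $\theta(0)=0$. Part (B) requires \eqref{eqn:incl} for one prescribed $\theta$ and allows the larger constant in \eqref{eqn:old}. In either case, $Q$ is such a map.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in H^2$ and $g:=Qf$. The Cauchy--Schwarz inequality gives $|f|^2=|\mathcal Pf|^2\le\mathcal P(|f|^2)$ on $\D$, so by \eqref{eqn:inside},
$$|g|\ge\re g\ge\|f\|_2^2+|f|^2$$
on $\D$, and hence a.e.\ on $\T$. Since also $Q(\la f)=|\la|^2Qf$, the map $Q$ is superquadratic. If $f\ne0$, then $\re g>0$, so $g$ is outer and lies in $N^+$. By \eqref{eqn:boundary} and Kolmogorov's theorem, $g\in L^1_w$. Thus $Q(H^2)\subset H^1_w$.

Next, \eqref{eqn:norm} is M. Riesz's theorem together with Lemma \ref{lem:riesz}, for $u=|f|^2$ and $r=p/2$.

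Finally, let $f\in K^p_\theta$, so that $g\in H^{p/2}$. Because $g(0)=2\|f\|_2^2$, taking real parts in \eqref{eqn:boundary} gives $g+\ov g=2|f|^2+g(0)$ a.e.\ on $\T$. Therefore
\begin{equation}\label{eqn:key}
\theta\ov g=2f\cdot\theta\ov f-\theta\cdot\big(g-g(0)\big).
\end{equation}
The first product is in $H^{p/2}_0$, since $f\in H^p$ and $\theta\ov f\in H^p_0$. So is the second, since $\theta\in H^\infty$ and $g-g(0)\in H^{p/2}_0$. By \eqref{eqn:model}, $g\in K^{p/2}_\theta$.
\end{proof}

\medskip\noindent{\it Remarks.} (1) The Herglotz integral used in \cite{D} is $Sf=Qf-\|f\|_2^2$. The counterpart of \eqref{eqn:key} for $Sf$ (cf.\ the proof of \cite[Theorem 2.1]{D}) has $\theta\cdot Sf$ as its last term, so the zero at the origin has to come from $\theta$. In \eqref{eqn:key} it comes from $g-g(0)$. This explains the two cases in \cite{D}: a nonzero constant belongs to $K^{p/2}_\theta$ exactly when $\theta(0)=0$, so Theorem \ref{thm:main} shows that, for nonzero $f\in K^p_\theta$, one has $Sf\in K^{p/2}_\theta$ if and only if $\theta(0)=0$.

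\smallskip
(2) A deeper result gives a smaller constant. Hollenbeck and Verbitsky \cite{HV} proved that $\|P_+u\|_r\le\|u\|_r/\sin(\pi/r)$ for all $u\in L^r$, $1<r<\infty$. Using this in place of Lemma \ref{lem:riesz}, one may replace $B_p$ in \eqref{eqn:norm} by
$$\frac2{\sin(2\pi/p)}=\tan\frac\pi p+\cot\frac\pi p,$$
which equals $B_p$ for $p=4$ and is strictly less for every other $p\in(2,\infty)$.

\end{document}
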